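\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Dense arrangements of $k$-intersecting curves without separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ points and $n$ simple curves in the plane, where any two of the curves share at most $k$ points, and fix $s>k+1\ge 2$. Suk and Zhou showed that the number of incidences is $o(n^{(3k+1)/(2k+1)})$, unless there are $s$ points whose $(k+1)$-tuples lie on pairwise distinct curves. We give a short proof of this theorem and of its non-diagonal form. In place of their planar separators and $r$-divisions, we apply the crossing lemma once, to a greedily drawn union of stars. The only other ingredient is the hypergraph removal lemma.
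\end{abstract}

\section{Introduction}

For a finite set $P$ of points and a finite family $\mathcal C$ of simple curves in the plane, write
\[
I(P,\mathcal C)=\bigl|\{(p,\gamma)\in P\times\mathcal C : p\in\gamma\}\bigr|
\]
for the number of \emph{incidences}. By the Szemer\'edi--Trotter theorem~\cite{ST}, $n$ points and $n$ lines have $O(n^{4/3})$ incidences. Solymosi~\cite{So} showed that if $n$ is large and this bound is attained up to a constant factor, then there are $s$ points joined in pairs by $\binom s2$ different lines of the arrangement, for any fixed $s$.

Sz\'ekely~\cite{Sz} derived the Szemer\'edi--Trotter theorem from the crossing lemma, and Pach and Sharir carried his method over to more general curves. Call $\mathcal C$ \emph{$k$-intersecting} if no two of its members have more than $k$ common points.

\begin{theorem}[Pach--Sharir, \cite{PS}]\label{PS}
If $P$ consists of $m$ points and $\mathcal C$ is a $k$-intersecting family of $n$ simple curves, then
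\[
I(P,\mathcal C)=O_k\!\left(m^{\frac{k+1}{2k+1}}n^{\frac{2k}{2k+1}}+m+n\right).
\]
\end{theorem}

Suk and Zhou recently extended Solymosi's theorem to this setting. By an \emph{$s$-configuration} we mean a set of $s$ points of $P$ whose $(k+1)$-element subsets lie on pairwise distinct curves of $\mathcal C$.

\begin{theorem}[Suk--Zhou, \cite{SZ1}]\label{main}
Let $s>k+1\ge2$ be fixed. If a set $P$ of $n$ points and a $k$-intersecting family $\mathcal C$ of $n$ simple curves have no $s$-configuration, then
\[
I(P,\mathcal C)=o\!\left(n^{\frac{3k+1}{2k+1}}\right).
\]
\end{theorem}

The purpose of this note is to give a simpler proof. It yields at no extra cost the following non-diagonal form, also from~\cite{SZ1}, of which Theorem~\ref{main} is the case $m=n$.

\begin{theorem}\label{general}
For all integers $s>k+1\ge2$ and every $\varepsilon>0$, there is a constant $K$ with the following property. If a set $P$ of $m$ points and a $k$-intersecting family $\mathcal C$ of $n$ simple curves have no $s$-configuration, and if $n^2/m\ge K$ and $m^{k+1}/n\ge K$, then
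\[
I(P,\mathcal C)<\varepsilon\, m^{\frac{k+1}{2k+1}}n^{\frac{2k}{2k+1}}.
\]
\end{theorem}

As in~\cite{So,SZ1}, the plan is to find a small set of points on which the arrangement is very dense, and to apply a removal lemma there. Nearly all the work in~\cite{SZ1} goes into finding this set. High-degree points are discarded, the arrangement is turned into a plane triangulation with nested cycles around each point, and a refined $r$-division is built from cycle separators. Related results in graph drawing also rest on separators. Pach, Spencer, and T\'oth~\cite{PST} and Chen and Ma~\cite{CM} found dense subgraphs in graphs with few crossings by recursive bisection, and Suk and Zhou~\cite[Theorem~1.3]{SZ2} proved a local version for multigraphs from a stronger $r$-division theorem.

We do not partition the arrangement at all. We cut the curves into short arcs, and our dense set consists of the points that can be reached from a single point along two arcs. A direct count shows that this set is dense, and the crossing lemma shows that it can be taken small. The argument needs no separator theorem, no recursion, and no prior incidence bound. It also allows tangencies and points common to many curves.

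Drawing an auxiliary graph along paths of a given drawing is Leighton's embedding method~\cite{L}. It was applied to graphs without short cycles in~\cite{PST}, and it underlies the flow arguments of Biswal, Lee, and Rao~\cite{BLR} and of Kelner, Lee, Price, and Teng~\cite{KLPT}. What we add is the use of greedily chosen stars to bound two-step neighborhoods, and the observation that such a neighborhood can replace a region of the $r$-division. The cutting of curves into groups of $s$ points and the final use of the removal lemma follow~\cite{So,SZ1}.

Section~\ref{sec:two} contains the bound on two-step neighborhoods. Theorem~\ref{general} is deduced from it in Section~\ref{sec:dense}, and Section~\ref{sec:remarks} contains two remarks.

\section{A two-step neighborhood theorem}\label{sec:two}

The crossing lemma is due to Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{ACNS} and to Leighton~\cite{L}. We need a known variant that counts intersecting pairs of \emph{independent} edges, that is, edges with no common vertex (compare~\cite{PT,BLR}). Since our paths may overlap, we recall its proof. It uses the Hanani--Tutte theorem~\cite{H,T}: a graph is planar if it has a drawing in which every two independent edges cross an even number of times.

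\begin{lemma}[Crossing lemma]\label{cross}
Let $G$ be a simple graph with $v\ge1$ vertices and $e\ge4v$ edges. Represent the vertices by points in the plane, not necessarily distinct, and each edge by a continuous path joining the corresponding points. Then at least $e^3/(64v^2)$ pairs of independent edges have intersecting paths.
\end{lemma}

\begin{proof}
Let $x$ be the number of such pairs, and delete one edge from each. The remaining independent edges have disjoint compact paths. Hence we can move the vertices slightly to distinct points and redraw the edges, close to their paths, as simple polygonal arcs in general position, so that independent edges stay disjoint. By the Hanani--Tutte theorem the remaining graph is planar, so $x\ge e-3v$. This inequality does not require $e\ge 4v$. Apply it to the subgraph induced by a random set that contains each vertex independently with probability $\theta=4v/e$. Taking expectations gives $\theta^4x\ge\theta^2e-3\theta v$, that is, $x\ge e^3/(64v^2)$.
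\end{proof}

Given a point set $P$, a family $\mathcal B$ of arcs, and a point $p\in P$, define the \emph{two-step neighborhood}
\[
R_{\mathcal B}(p)=\{q\in P:\ p\in\alpha \text{ and } q\in\beta \text{ for some } \alpha,\beta\in\mathcal B \text{ with } \alpha\cap\beta\ne\emptyset\}.
\]
Here $\alpha=\beta$ is allowed.

\begin{theorem}\label{two}
Let $P$ be a set of $m\ge1$ points and let $\mathcal A$ be a family of $h\ge1$ arcs in the plane. Suppose that every arc of $\mathcal A$ meets at most $\Delta$ arcs of $\mathcal A$, itself included. Then there is a subfamily $\mathcal B\subseteq\mathcal A$ with $|\mathcal B|\ge h/2$ such that
\[
|R_{\mathcal B}(p)|\le\max\left\{8,\ 2^{11}\,\frac{m\Delta}{h}\right\}\qquad\text{for all }p\in P.
\]
\end{theorem}

\begin{proof}
Let $t$ be the least integer greater than this maximum, and suppose that for every subfamily $\mathcal B$ of at least $h/2$ arcs, some $p\in P$ has $|R_{\mathcal B}(p)|\ge t$. Put
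\[
e=mt\qquad\text{and}\qquad\lambda=\frac{4\Delta e}{h}.
\]
We draw a bipartite graph $G$ between $P$ and a set of new vertices $z_1,\dots,z_m$ in $m$ rounds. The vertices in $P$ are represented by themselves. In round $i$ we add $t$ edges at $z_i$, each represented by a path inside the union of two arcs of $\mathcal A$.

At the start of round $i$ there are fewer than $e$ paths, and each of them meets at most $2\Delta$ arcs of $\mathcal A$. Therefore at most $2\Delta e/\lambda=h/2$ arcs meet more than $\lambda$ of these paths. Let $\mathcal B_i$ consist of all other arcs of $\mathcal A$. By assumption, some $p_i\in P$ has $|R_{\mathcal B_i}(p_i)|\ge t$. Represent $z_i$ by the point $p_i$, and join it to $t$ distinct vertices of $R_{\mathcal B_i}(p_i)$, each by a path inside the union of two arcs of $\mathcal B_i$. Every new path meets at most $2\lambda$ paths from earlier rounds.

The resulting graph $G$ is simple, with $2m$ vertices and $e\ge8m$ edges. Independent edges come from different rounds, so at most $2\lambda e$ pairs of them have intersecting paths. Lemma~\ref{cross} gives
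\[
\frac{e^3}{256\,m^2}\le2\lambda e=\frac{8\Delta e^2}{h}.
\]
Thus $t=e/m\le2^{11}m\Delta/h$, contrary to the choice of $t$.
\end{proof}

\section{Dense arrangements have a dense neighborhood}\label{sec:dense}

In this section $s>k+1\ge2$, $P$ is a set of $m\ge1$ points, and $\mathcal C$ is a $k$-intersecting family of $n$ simple curves. List the points of $P$ on each curve in order, starting anywhere if the curve is closed. Split the list into consecutive groups of $s$, leaving fewer than $s$ points over. The subarc that runs through a group from its first point to its last is a \emph{block}. There are at least $I(P,\mathcal C)/s-n$ blocks, and each contains exactly $s$ points of $P$. Blocks of the same curve are disjoint, and so:
\begin{enumerate}
\item[(a)] two distinct blocks have at most $k$ common points;
\item[(b)] at most $kn^2$ ordered pairs of distinct blocks intersect.
\end{enumerate}
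For (b), note that a common point of two curves lies in at most one block of each. A set $U\subseteq P$ \emph{spans} a block if it contains all $s$ points of $P$ on that block.

\begin{lemma}\label{local}
Let $d\ge1$ be real, and suppose that there are at least $4dm$ blocks. Then some set $U\subseteq P$ with
\[
|U|\le2^{10}\left(1+\frac{kn^2}{d^2m}\right)
\]
spans at least $d^{1+1/k}/s$ blocks.
\end{lemma}

\begin{proof}
By (b), a block meets on average at most $kn^2/(4dm)$ other blocks. At least half of the blocks meet at most twice that number. Apply Theorem~\ref{two} to these blocks, with $h\ge2dm$ and $\Delta=1+kn^2/(2dm)$. We obtain a family $\mathcal B$ of at least $dm$ blocks such that every set $R_{\mathcal B}(p)$ satisfies the size bound required of $U$.

As long as some point of $P$ lies on at least one but fewer than $d$ of the remaining blocks of $\mathcal B$, delete those blocks. Each point is used at most once, so fewer than $dm$ blocks are deleted. We are left with a nonempty family $\mathcal B'$ such that every point of $P$ on one of its blocks lies on at least $d$ of them.

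Fix such a point $p$, and let $Q$ be the set of points of $P$ on the blocks of $\mathcal B'$ through $p$. From each of these blocks choose $k$ points of $Q\setminus\{p\}$. By (a) the chosen $k$-sets are distinct, so $|Q|^k\ge d$. Every point of $Q$ lies on at least $d$ blocks of $\mathcal B'$, and hence at least $d|Q|/s\ge d^{1+1/k}/s$ blocks of $\mathcal B'$ meet $Q$. Each of them meets a block of $\mathcal B'$ through $p$, and is therefore spanned by $U=R_{\mathcal B}(p)$.
\end{proof}

It remains to apply the hypergraph removal lemma of Gowers~\cite{G} and of Nagle, R\"odl, Schacht, and Skokan~\cite{NRS,RS}. Write $K_s^{(r)}$ for the complete $r$-uniform hypergraph on $s$ vertices.

\begin{lemma}[Removal lemma]\label{removal}
For all integers $s>r\ge2$ and every $\delta>0$ there is an $\eta>0$ such that, for all large $N$, every $r$-uniform hypergraph on $N$ vertices with fewer than $\eta N^s$ copies of $K_s^{(r)}$ can be made $K_s^{(r)}$-free by deleting fewer than $\delta N^r$ edges.
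\end{lemma}

\begin{proof}[Proof of Theorem~\ref{general}]
Put $T=(n^2/m)^{1/(2k+1)}$, so that $mT^k=m^{\frac{k+1}{2k+1}}n^{\frac{2k}{2k+1}}$. Assuming that $I(P,\mathcal C)\ge\varepsilon mT^k$, we find an $s$-configuration. All constants below are positive and depend only on $k$, $s$, and $\varepsilon$.

Both $T$ and $mT^k/n=(m^{k+1}/n)^{1/(2k+1)}$ are large when $K$ is. Hence $d=\varepsilon T^k/(8s)$ is at least $1$, and the number of blocks is at least
\[
\frac{\varepsilon mT^k}{s}-n\ge\frac{\varepsilon mT^k}{2s}=4dm.
\]
Since $n^2/(d^2m)=64s^2T/\varepsilon^2$, Lemma~\ref{local} provides a set $U$ of $N\le c_1T$ points that spans $b\ge c_2T^{k+1}$ blocks. Thus $b\ge\delta N^{k+1}$, where $\delta=c_2/c_1^{k+1}$. Also $b\le N^{k+1}$ by (a), so $N$ is large when $K$ is.

Let $H$ be the $(k+1)$-uniform hypergraph on $U$ whose edges are the $(k+1)$-sets that lie on a block spanned by $U$. By (a), these $b$ blocks give $b$ edge-disjoint copies of $K_s^{(k+1)}$. At least $\delta N^{k+1}$ edges must be deleted to destroy them, so Lemma~\ref{removal} shows that $H$ has at least $\eta N^s$ copies of $K_s^{(k+1)}$. The number of copies with $k+2$ vertices on one spanned block is at most
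\[
b\binom{s}{k+2}N^{s-k-2}\le2^sN^{s-1}<\eta N^s.
\]
Hence there is a copy whose vertex set $S$ has at most $k+1$ points on each spanned block.

Every $(k+1)$-subset of $S$ lies on a curve of $\mathcal C$. Suppose that two different such subsets $X$ and $Y$ lie on the same curve $\gamma$. Form $X'$ from $X$ by replacing one of its points with a point of $Y\setminus X$. Both $X$ and $X'$ are edges of $H$, so each lies on a spanned block. These two blocks belong to $\gamma$, because each has $k+1$ points in common with $\gamma$. They intersect, because $|X\cap X'|=k\ge1$. They are therefore the same block, and it contains $k+2$ points of $S$, a contradiction. So $S$ is an $s$-configuration.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{PS} was not used above, and it follows from Lemma~\ref{local}. Take $s=k+2$ and $d=(I(P,\mathcal C)/s-n)/(4m)$. If $d\ge1$, then the lemma and (a) give $d^{1+1/k}/s\le|U|^{k+1}$, and so $d^{1/k}=O_k(1+n^2/(d^2m))$. In every case $d\le c_k\bigl(1+(n^2/m)^{k/(2k+1)}\bigr)$ for a constant $c_k$, which is the Pach--Sharir bound.

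All estimates before Lemma~\ref{removal} are polynomial in $\varepsilon$. As in~\cite{So,SZ1}, it is the removal lemma that makes the final saving so small, and our argument does not decide whether the exponent in Theorem~\ref{main} can be lowered.

\end{document}
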